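\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HLTL}{\textsf{HyperLTL}}
\newcommand{\HCTL}{\textsf{HyperCTL}\ensuremath{^{*}}}
\newcommand{\HCTLp}{\textsf{HyperCTL}\ensuremath{^{*}_{lp}}}
\newcommand{\KLTL}{\textsf{KLTL}}
\newcommand{\KLTLp}{\textsf{KLTL}\ensuremath{_{lp}}}
\newcommand{\KCTL}{\textsf{KCTL}\ensuremath{^{*}}}
\newcommand{\KCTLp}{\textsf{KCTL}\ensuremath{^{*}_{lp}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Kn}{\mathsf{K}}
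\newcommand{\Po}{\widehat{\mathsf{K}}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Obs}{\mathit{Obs}}
\newcommand{\Pref}{\mathit{Pref}}
\newcommand{\Tower}{\mathsf{Tower}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Le}{\mathit{Le}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\Yes}{\mathit{Yes}}
\newcommand{\ch}{\mathit{ch}}
\newcommand{\mv}{\mathit{mv}}
\newcommand{\Name}{\mathit{Name}}
\newcommand{\Mem}{\mathit{Mem}}
\newcommand{\dec}{\mathit{dec}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}

\title{Hyper and Epistemic Temporal Logics Capture\\ Elementary Time on Asynchronous Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Information-flow requirements are specified in two families of temporal logics, the hyper logics and the epistemic ones. Many inclusions and separations between them are known, but these do not tell which properties of finite-state systems are expressible. We answer this question for asynchronous systems, those whose traces are closed under stuttering and are not all eventually constant. First, over finite asynchronous systems, \HLTL{} defines \emph{exactly} the hyperproperties decidable in elementary time. It therefore subsumes every linear-time logic whose sentences can each be model-checked in elementary time. Second, \textsf{LTL} with past and the knowledge of two agents defines the same class, once one agent is given a private input bit. Third, when every state may pause and every other step is visible, \HCTL{} and its extension with linear past and general quantifiers both define exactly the elementary properties that are invariant under some level of nested trace equivalence. Finally, we characterize \HLTL{} over infinite asynchronous systems. Such a system has a decidable \HLTL{} theory if and only if its traces are those of a finite one.
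\end{abstract}

\section{Introduction}

Whether a system keeps a secret cannot be determined by inspecting its executions one at a time. Noninterference, opacity and related policies constrain the whole set of executions, and are called \emph{hyperproperties}~\cite{CS10}.

Two families of temporal logics are used to specify them. Epistemic logics such as \KLTL{} and \KCTL{} speak about what an agent knows, and so quantify implicitly over the executions that the agent cannot rule out~\cite{FHMV95,HO08}. Hyper logics such as \HLTL{} and \HCTL{} name several executions by variables and compare them directly~\cite{CFKMRS14}.

Bozzelli, Maubert and Pinchinat~\cite{BMP15} proved that \KCTL{} and \HCTL{} are incomparable, even over finite Kripke structures. They introduced a logic \HCTLp{} that contains both, and proposed to extend the study to asynchronous and to pushdown systems. Many more logics have appeared since. \HLTL{} was matched with a fragment of first-order logic~\cite{FZ17} and placed at the bottom of a strict hierarchy, in which the position of knowledge was left open~\cite{CFHH19}. Several asynchronous extensions were defined~\cite{GMO21,BCBFS21,BPS21}. Their model-checking problems are undecidable (see~\cite{RZ26} for exact degrees), which has prompted a search for ever larger decidable fragments~\cite{BCBFS21,BPS21,BBST24}.

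These results compare one syntax with another. They do not say which properties of systems can be specified at all, or whether the search for a unifying logic can come to an end.

\medskip\noindent\textbf{Contribution.}
We give exact characterizations in the style of descriptive complexity. The logics keep their usual synchronous semantics. The assumption is on the systems: they must be insensitive to stuttering, as is customary for concurrent programs~\cite{Lam83}. Every system can be put in this form by letting a scheduler pause it.

Our main result is that, over finite asynchronous systems, \emph{a property is definable in \HLTL{} if and only if it depends only on the traces and is decidable in elementary time} (Theorem~\ref{thm:hltl}). Thus no linear-time logic can be more expressive on these systems unless one of its sentences has non-elementary complexity. The number of quantifier alternations needed matches the level of the exponential-space hierarchy up to an additive constant. It also follows that the stuttering construction, used so far to reduce particular logics to \HLTL{}, is a complete method for arbitrary finite systems (Corollary~\ref{cor:st}).

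We then show that knowledge has the same power. \KLTL{} with past modalities and two agents defines the same class, if one agent observes the system and the other observes one independent input bit (Theorem~\ref{thm:kltl}). In this setting the hyper and epistemic approaches coincide.

In branching time we assume that every state may pause and that all other steps are visible. Then \HCTL{} and \HCTLp{} both define exactly the elementary properties that are invariant under nested trace equivalence of some finite depth (Theorem~\ref{thm:hctl}). In particular, \HCTL{} subsumes \KCTL{} on these systems.

Finally, we extend the characterization of \HLTL{} to infinite asynchronous systems (Theorem~\ref{thm:inf}). On every such system with a non-regular trace language, pushdown or not, model-checking is at least as hard as second-order arithmetic.

All four results rest on one idea. A system that can pause is both a scratch memory and an oracle for its own traces. From the Myhill--Nerode equivalence of this oracle, a formula can extract a length that reflects the complexity of the system. With that length as a ruler, the formula can write down an automaton for the system, verify it, and run an algorithm on it.

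\begin{remark}
The closest earlier results translate linear-time epistemic formulas into hyper formulas, using stuttering steps or propositional quantifiers~\cite{FRS13,CFKMRS14,Rabe16}. Baumeister et al.~\cite{BCBFS21} use stuttering to reduce a fragment of asynchronous \HLTL{} to \HLTL{}. The lower bounds for model-checking~\cite{BMP15,FRS15,Rabe16} encode machines in specially built systems, whereas we must compute on a system that is given to us. We use Stockmeyer's construction of long rulers from short ones~\cite{Sto74}. Zetzsche, Kuske and Lohrey~\cite{ZKL17} used Myhill--Nerode classes as counter values to obtain undecidability from any non-regular language. We draw on that idea, and apply it mainly to regular languages. The form of our statements follows Otto's characterization of bisimulation-invariant polynomial time~\cite{Otto99}.
\end{remark}

\section{Preliminaries}

Fix a finite non-empty set $\AP$ of propositions and let $\Sigma=2^{\AP}$. Put $\Tower(0,n)=n$ and $\Tower(h+1,n)=2^{\Tower(h,n)}$. A function is \emph{elementary} if it is $O(\Tower(h,n))$ for some $h$. For a regular language $L$, we write $A_L$ for its minimal complete DFA, with states numbered canonically.

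\medskip\noindent\textbf{Structures.}
A \emph{Kripke structure} $K=\langle S,s_0,E,V\rangle$ has states $S$, an initial state $s_0$, a transition relation $E$ and a labelling $V:S\to\Sigma$. Every state has at least one and at most finitely many successors. Paths are infinite unless called finite, and are \emph{initial} if they start at $s_0$. A \emph{trace} is the sequence of labels of an initial path. We write $\Pref(K)$ for the set of finite prefixes of traces. By K\"onig's lemma, an infinite word is a trace iff all its prefixes are in $\Pref(K)$.

Suppose that a DFA $A$ with transition function $\delta$ accepts $\Pref(K)$. Then there is a finite structure $K_A$ with the same traces, computable from $A$ in polynomial time. Its states are the pairs $(a,q)$ such that an accepted word ending with $a$ leads to $q$. The state $(a,q)$ has label $a$, and has an edge to $(b,\delta(q,b))$ whenever $\delta(q,b)$ is accepting. The initial state corresponds to the one-letter word $V(s_0)$.

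\begin{definition}
A structure $K$ is \emph{asynchronous} if
\begin{enumerate}
\item[(A1)] for all $u,v\in\Sigma^*$ and $a\in\Sigma$, we have $uav\in\Pref(K)$ iff $uaav\in\Pref(K)$;
\item[(A2)] some trace of $K$ is not eventually constant.
\end{enumerate}
It is \emph{locally asynchronous} if every state has a self-loop and at least one other successor, and all its other successors have a label different from its own.
\end{definition}

A locally asynchronous structure is asynchronous, whichever state is taken as initial. Any structure $K$ can be made locally asynchronous by the following variant of the \emph{stuttering construction}~\cite{FRS13,BCBFS21}. The structure $K^{st}$ has states $S\times\{0,1\}$ and initial state $(s_0,0)$. It has all self-loops, and an edge from $(s,b)$ to $(t,1-b)$ for each $(s,t)\in E$. The label of $(s,b)$ is $V(s)$, together with a fresh proposition $\mathit{clk}$ if $b=1$.

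\subsection{Epistemic logics}

The formulas of \KCTLp{} are given by
\[
\varphi::=\top\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\X\varphi\mid\varphi\U\varphi\mid\X^-\varphi\mid\varphi\U^-\varphi\mid\exists\varphi\mid\Kn_a\varphi ,
\]
where $a$ is an agent. An \emph{observation map} gives each agent a set $\Obs(a)$ of propositions. Formulas are evaluated at a position $i$ of an initial path $\pi$. The modalities $\X,\U$ and their past versions $\X^-,\U^-$ have the usual meaning, with $\X^-\varphi$ false at position $0$. Moreover:
\begin{itemize}
\item $\pi,i\models\exists\varphi$ iff $\pi',i\models\varphi$ for some initial path $\pi'$ that coincides with $\pi$ up to position $i$;
\item $\pi,i\models\Kn_a\varphi$ iff $\pi',i\models\varphi$ for all initial paths $\pi'$ whose labels agree with those of $\pi$ on $\Obs(a)$ up to position $i$ (synchronous perfect recall).
\end{itemize}
We use the abbreviations $\forall,\F,\G,\F^-,\G^-$, the iterates $\X^k$ and $\X^{-k}$, and $\Po_a\varphi:=\neg\Kn_a\neg\varphi$. In a sentence, all modalities are in the scope of a path quantifier, and sentences are evaluated at position $0$. The logic \KLTLp{} consists of the sentences $\forall\varphi$ where $\varphi$ has no path quantifier. Removing the past modalities gives \KCTL{} and \KLTL{}.

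\subsection{Hyper logics}

The formulas of \HCTLp{}~\cite{BMP15} are given by
\[
\varphi::=\top\mid p[x]\mid\neg\varphi\mid\varphi\wedge\varphi\mid\X\varphi\mid\varphi\U\varphi\mid\X^-\varphi\mid\varphi\U^-\varphi\mid\exists x.\varphi\mid\exists^Gx.\varphi .
\]
They are evaluated at a triple $(\Pi,y,i)$, where $\Pi$ maps variables to initial paths, $y$ names the current path, and $i$ is a position. The atom $p[x]$ holds iff $p\in V(\Pi(x)(i))$. Temporal modalities change only $i$. Moreover:
\begin{itemize}
\item $\Pi,y,i\models\exists x.\varphi$ iff $\Pi[x\leftarrow\pi],x,i\models\varphi$ for some initial path $\pi$ that coincides with $\Pi(y)$ up to position $i$;
\item $\exists^Gx.\varphi$ is defined in the same way, with $\pi$ ranging over all initial paths.
\end{itemize}
Sentences have no free variables, have all modalities in the scope of a quantifier, and are evaluated at position $0$. The logic \HCTL{} omits $\X^-$, $\U^-$ and $\exists^G$. The logic \HLTL{} consists of the prenex sentences of \HCTL{}. Their quantifiers range over all initial paths, so their truth depends only on the set of traces.

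We use the following known facts.

\begin{proposition}[\cite{BMP15}]\label{prop:known}
The logic \HCTLp{} is invariant under bisimulation, and each fixed sentence can be model-checked on finite structures in elementary time. For every \KCTLp{} sentence and observation map there is an equivalent \HCTLp{} sentence.
\end{proposition}

The last statement is proved in~\cite{BMP15} for \KCTL{}. That translation commutes with the temporal modalities, so it covers the past ones unchanged.

\section{Expressiveness issues}\label{sec:expr}

Let $\mathcal C$ be a class of structures and $P\subseteq\mathcal C$. A sentence \emph{defines} $P$ if $P$ is the class of its models in $\mathcal C$. We call $P$ a \emph{hyperproperty} if membership of $K\in\mathcal C$ in $P$ depends only on $\Pref(K)$. When $\mathcal C$ consists of finite structures, $P$ is \emph{elementary} if some algorithm, given $K\in\mathcal C$, decides whether $K\in P$ in elementary time.

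\begin{example}\label{ex:leak}
Project the words of $\Pref(K)$ onto the propositions visible to an attacker, and merge repeated letters. Require that the number of resulting words of length $n$ be polynomial in $n$, so that $n$ observations leak only $O(\log n)$ bits. This is an elementary hyperproperty, since it can be read off the cycles of a DFA for those words. It concerns unboundedly many traces, running at unrelated speeds, and a rate of growth. Theorem~\ref{thm:hltl} will show that it is nevertheless definable in \HLTL{} over finite asynchronous structures.
\end{example}

We first show that monadic logic with an oracle for a regular language can compute any elementary function of that language. We then simulate this logic in each of the temporal logics.

\subsection{Monadic logic can compute on its oracle}

Let $\Gamma$ be a finite alphabet. A \emph{placed word} over $\Gamma$ is a tuple $\bu=(Z_a)_{a\in\Gamma}$ of pairwise disjoint finite subsets of $\N$. Its \emph{support} is their union. It \emph{spells} the word obtained by scanning the support from left to right and writing $a$ for each element of $Z_a$.

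The \emph{oracle logic} over $\Gamma$ has variables for subsets of $\N$, Boolean connectives and set quantifiers. Given a language $L\subseteq\Gamma^*$, called the \emph{oracle}, its atoms are:
\begin{itemize}
\item $Z\subseteq Z'$;
\item $Z\prec Z'$, meaning that some element of $Z$ is smaller than some element of $Z'$;
\item $\In(\bu)$, meaning that the tuple $\bu$ is a placed word and spells a word of $L$.
\end{itemize}
We write $L\models\theta$ if the sentence $\theta$ holds with oracle $L$. Formulas never depend on $L$. Singletons and finiteness are definable, so we freely use monadic second-order logic over $(\N,<)$. A formula is \emph{weak} if all its quantifiers are restricted to finite sets.

Write $u\equiv_Lv$ if, for all $z\in\Gamma^*$, we have $uz\in L$ iff $vz\in L$. The \emph{depth} $\ell(L)\in\N\cup\{\infty\}$ is the supremum, over the classes of $\equiv_L$, of the length of a shortest member. It is finite iff $L$ is regular. In that case $A_L$ has at most $(|\Gamma|+1)^{\ell(L)}$ states.

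\begin{lemma}\label{lem:count}
There is a weak formula $\Le(I,J)$ such that, for every oracle $L$ and all finite sets $I,J$,
\[
\Le(I,J)\quad\text{iff}\quad\min(|I|,\ell(L))\le\min(|J|,\ell(L)).
\]
\end{lemma}

\begin{proof}
Let $C_m$ be the set of classes that contain a word of length at most $m$. Since $\equiv_L$ is a right congruence, $C_m=C_{m+1}$ implies $C_{m+1}=C_{m+2}$. Hence the sequence $C_0,C_1,\dots$ increases strictly up to index $\ell(L)$ and is constant from there on.

Two placed words $\bu,\bv$ spell equivalent words iff $\In(\bu\cup\bz)\leftrightarrow\In(\bv\cup\bz)$ holds for every placed word $\bz$ lying to the right of both. Unions are taken componentwise. Let $\Le(I,J)$ say that each placed word with support inside $I$ is equivalent to one with support inside $J$. This holds iff $C_{|I|}\subseteq C_{|J|}$.
\end{proof}

Consequently, the weak formula $\mathit{Full}(I):=\forall J\,\Le(J,I)$ holds iff $L$ is regular and $|I|\ge\ell(L)$.

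\begin{theorem}\label{thm:core}
Let $f$ map minimal DFAs over $\Gamma$ to binary words and be computable in elementary time. There is a weak formula $\Out_f(\bw)$ such that, for every regular oracle $L$, $\Out_f(\bw)$ holds iff $\bw$ is a placed word over $\{0,1\}$ that spells $f(A_L)$.
\end{theorem}

The proof is in Appendix~\ref{app:core}. The formula $\mathit{Full}$ measures intervals of length $\ell(L)$. Binary counters then measure intervals whose length is any fixed tower of exponentials in $\ell(L)$. These are long enough to hold a DFA for $L$, to test it against the oracle, and to simulate the algorithm for $f$.

We write $\Yes_f$ for the weak sentence $\exists\bw\,(\Out_f(\bw)\wedge\text{``$\bw$ spells $1$''})$. When we specify the algorithm for $f$ on some DFAs only, it is understood to stop after its time bound on the others.

\subsection{\HLTL{} captures elementary time}

\begin{theorem}\label{thm:hltl}
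Over finite asynchronous structures, a class is definable in \HLTL{} iff it is an elementary hyperproperty.
\end{theorem}

For the proof we represent sets by traces. The \emph{change set} of an infinite word $\sigma$ is $\{i\mid\sigma(i)\ne\sigma(i+1)\}$. The change set of a path is that of its sequence of labels.

\begin{lemma}\label{lem:scratch}
Let $K$ be asynchronous.
\begin{enumerate}
\item Every $Z\subseteq\N$ is the change set of a trace.
\item A placed word $(Z_a)_{a\in\Sigma}$ spells a word of $\Pref(K)$ iff there is a trace whose change set is contained in the support and which has the letter $a$ at all positions of $Z_a$, for every $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (A2) and (A1) there is a trace $a_0a_1\cdots$ with $a_n\neq a_{n+1}$ for all $n$. The word $\sigma$ defined by $\sigma(i)=a_{|Z\cap[0,i)|}$ is a trace by (A1), and its change set is $Z$.

(2) If the support is empty, both sides hold, with the constant trace as witness. Otherwise let the support be $i_1<\dots<i_n$ and let the word spelled be $b_1\cdots b_n$. A trace as in the statement is constant on each of the intervals $[0,i_1],(i_1,i_2],\dots,(i_{n-1},i_n]$, with letters $b_1,\dots,b_n$. So $b_1\cdots b_n\in\Pref(K)$ by (A1). Conversely, if $b_1\cdots b_n\in\Pref(K)$, stretch it over these intervals and repeat $b_n$ forever. The result is a trace by (A1).
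\end{proof}

\begin{proposition}\label{prop:tohltl}
From a sentence $\theta$ of the oracle logic over $\Sigma$ one can compute a \HLTL{} sentence that holds in an asynchronous structure $K$, finite or not, iff $\Pref(K)\models\theta$.
\end{proposition}

\begin{proof}
Let $\ch[x]:=\bigvee_{p\in\AP}\neg(p[x]\leftrightarrow\X p[x])$. For $a\in\Sigma$, let $a[x]$ say that the current label of $x$ is $a$. Replace each set variable $Z$ by a path variable $z$, which stands for its change set. Translate the atoms as follows:
\begin{align*}
Z\subseteq Z' &\ \mapsto\ \G(\ch[z]\to\ch[z']),\\
Z\prec Z' &\ \mapsto\ \F(\ch[z]\wedge\X\F\,\ch[z']),\\
\In((Z_a)_{a})&\ \mapsto\ \bigwedge_a\F\G\neg\ch[z_a]\ \wedge\ \exists y.\,\G\Bigl(\bigl(\ch[y]\to\bigvee_a\ch[z_a]\bigr)\wedge\bigwedge_a(\ch[z_a]\to a[y])\Bigr).
\end{align*}
The last formula forces the sets $Z_a$ to be finite and pairwise disjoint. The translation is correct by Lemma~\ref{lem:scratch}. No quantifier occurs under a temporal modality, so the result can be put in prenex form.
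\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hltl}]
A definable class is a hyperproperty, and it is elementary by Proposition~\ref{prop:known}.

Conversely, let $P$ be an elementary hyperproperty. Define $f(A)$ by building $K_A$ and running the algorithm for $P$ on it, with output $1$ or $0$. If $A$ accepts $\Pref(K)$ for a finite asynchronous $K$, then $K_A$ has the same traces as $K$. So $K_A$ is asynchronous, and $f(A)=1$ iff $K\in P$. By Theorem~\ref{thm:core},
\begin{equation}\label{eq:yes}
K\in P\quad\text{iff}\quad\Pref(K)\models\Yes_f .
\end{equation}
Now apply Proposition~\ref{prop:tohltl}.
\end{proof}

The next consequence makes no assumption on the systems.

\begin{corollary}\label{cor:st}
Let $P$ be any class of finite Kripke structures. The following are equivalent.
\begin{enumerate}
\item There is a \HLTL{} sentence $\varphi$ such that, for all finite $K$, we have $K\in P$ iff $K^{st}\models\varphi$.
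\item $P$ is an elementary hyperproperty.
\end{enumerate}
\end{corollary}

\begin{proof}
The traces of $K$ determine those of $K^{st}$, so (1) implies (2) by Proposition~\ref{prop:known}. For the converse, note that $\Pref(K)$ is obtained from $\Pref(K^{st})$ by keeping the words in which $\mathit{clk}$ changes at every step, and erasing $\mathit{clk}$. Let $f$ perform this operation on its input DFA and then proceed as in the previous proof. Apply Proposition~\ref{prop:tohltl} to $\Yes_f$, over the propositions $\AP\cup\{\mathit{clk}\}$.
\end{proof}

Theorem~\ref{thm:hltl} and Corollary~\ref{cor:st} apply to every linear-time logic whose sentences can each be model-checked in elementary time. Examples are \textsf{HyperQPTL} and $\mathsf{FO}[<,E]$~\cite{Rabe16,CFHH19}, the decidable asynchronous logics of~\cite{BPS21,BBST24}, and \KLTL{} with any number of agents under asynchronous perfect recall~\cite{BMM24}.

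\begin{remark}\label{rem:alt}
The characterization holds level by level, up to an additive constant. A \HLTL{} sentence with $h$ quantifier alternations defines a class in $h$-\textsf{EXPSPACE}~\cite{FRS15}. Conversely, over finite asynchronous structures, a hyperproperty in $h$-\textsf{EXPSPACE} is defined by a sentence with at most $h+c_0$ alternations, where $c_0$ depends neither on $h$ nor on the property. The count is given at the end of Appendix~\ref{app:core}.
\end{remark}

\subsection{\KLTLp{} is as expressive as \HLTL{}}

Let $K^+$ be $K$ extended with an input bit that the system ignores. Its states are $S\times\{0,1\}$, and its initial state is $(s_0,0)$. It has an edge from $(s,b)$ to $(t,b')$ whenever $(s,t)\in E$. The label of $(s,b)$ is $V(s)$, together with a fresh proposition $e$ if $b=1$. We fix two agents, with $\Obs(1)=\AP$ and $\Obs(2)=\{e\}$.

\begin{theorem}\label{thm:kltl}
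A class $P$ of finite asynchronous structures is an elementary hyperproperty iff there is a \KLTLp{} sentence $\psi$ such that, for all finite asynchronous $K$, we have $K\in P$ iff $(K^+,\Obs)\models\psi$.
\end{theorem}

The truth of a \KLTLp{} sentence depends only on the traces, so the ``if'' direction follows from Proposition~\ref{prop:known}. The ``only if'' direction follows from~\eqref{eq:yes} and the next proposition. The difficulty is that an epistemic formula sees only one path at a time. We therefore store a whole assignment in the history of one agent, and update it by passing it to the other agent and back.

\begin{proposition}
For every weak sentence $\theta$ of the oracle logic over $\Sigma$ there is a \KLTLp{} sentence that holds in $(K^+,\Obs)$, for $K$ asynchronous, iff $\Pref(K)\models\theta$.
\end{proposition}

\begin{proof}
Let $\mv:=\X^-\top\wedge\bigvee_{p\in\AP}\neg(p\leftrightarrow\X^-p)$, which says that the label of $K$ has just changed. Both $e$ and $\mv$ are false at position $0$. At a position $i$ of a path, call their sequences of values on $[1,i]$ the \emph{$e$-track} and the \emph{$\mv$-track}. The modality $\Po_1$ keeps the $\mv$-track and can choose any $e$-track. The modality $\Po_2$ keeps the $e$-track, can choose any continuation of it, and can choose any trace of $K$. By Lemma~\ref{lem:scratch}(1), it can thus choose any $\mv$-track.

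\smallskip\emph{Coding.}
Let $Z_1,\dots,Z_r$ be the variables of $\theta$, and let $m=2r+3$. A \emph{block} is a word of length $m$ of the form
\[
1\,1\,0\,\beta_1\,0\,\beta_2\,0\cdots\beta_r\,0 .
\]
Numbering its offsets from $1$, the bit $\beta_t$ is at offset $2t+2$. For $n\ge1$, a point $(\pi,nm)$ \emph{codes} an assignment with $Z_1,\dots,Z_r\subseteq[0,n)$ if its $e$-track consists of $n$ blocks, and block number $j\in[0,n)$ has $\beta_t=1$ exactly when $j\in Z_t$.

In such a track the factor $11$ occurs only at the start of a block. Hence, for $2\le k\le m$ and at positions up to $nm$, the formula
\[
\mathit{at}_k:=\X^{-(k-1)}e\wedge\X^{-(k-2)}e
\]
holds exactly at offset $k$ of each block. Put
\[
\mathit{end}:=\mathit{at}_m,\qquad
z_t:=\mathit{end}\wedge\X^{-(m-2t-2)}e,\qquad
\mathit{new}:=\X e\wedge\X^2e\wedge\bigwedge_{k=3}^m\X^k\neg e .
\]
So $z_t$ marks the ends of the blocks whose number is in $Z_t$. The formula $\mathit{new}$ says that the next $m$ bits form the \emph{empty block}, in which all $\beta_t$ are $0$.

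\smallskip\emph{Translation.}
For each subformula $\eta$ of $\theta$ we define a formula $\eta^\circ$ such that, at every point that codes an assignment, $\eta^\circ$ holds iff the assignment satisfies $\eta$. The translation commutes with Boolean connectives. For the atoms, writing $a$ for ``the current label of $K$ is $a$'', let
\begin{align*}
(Z_s\subseteq Z_t)^\circ&:=\G^-(z_s\to z_t),\\
(Z_s\prec Z_t)^\circ&:=\F^-(z_t\wedge\X^-\F^-z_s),\\
\In((Z_{t(a)})_a)^\circ&:=\Po_2\,\G^-\Bigl(\bigwedge_a(z_{t(a)}\to a)\wedge\bigl(\mv\to\X^-\bigvee_az_{t(a)}\bigr)\Bigr).
\end{align*}
The last clause is correct by the argument of Lemma~\ref{lem:scratch}(2), applied to the marked ends of blocks. For the quantifier, let
\begin{align*}
(\exists Z_t\,\eta)^\circ&:=\Po_2\bigl((\mathit{end}\to\mathit{new})\U(\mathit{end}\wedge\mathit{Set})\bigr),\\
\mathit{Set}&:=\Po_2\Bigl(\G^-\bigl(\neg\mathit{at}_{2t+2}\to(e\leftrightarrow\mv)\bigr)\wedge\Po_1\bigl(\G^-(e\leftrightarrow\mv)\wedge\eta^\circ\bigr)\Bigr).
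\end{align*}
Consider a point $(\pi,nm)$ that codes an assignment. If the until is not fulfilled at the end of the current block, then an empty block must follow, and $\mathit{end}$ is false until that block is complete. Hence $(\exists Z_t\,\eta)^\circ$ holds iff $\mathit{Set}$ holds at some point $(\pi',n'm)$, with $n'\ge n$, whose $e$-track extends the given one by empty blocks. Such a point codes the same assignment.

In $\mathit{Set}$, the modality $\Po_2$ chooses an $\mv$-track that copies the $e$-track, except that the bits $\beta_t$ are arbitrary. The modality $\Po_1$ then copies this $\mv$-track back to the $e$-track. The points reached code exactly the assignments obtained by giving $Z_t$ an arbitrary value inside $[0,n')$. Since $n'$ is unbounded, all finite sets are covered, and correctness follows by induction.

The required sentence is $\forall\,\Po_2(\mathit{new}\wedge\X^m\theta^\circ)$.
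\end{proof}

\subsection{\HCTLp{} is subsumed by \HCTL{}}

We define equivalences $\approx_k$ between states of finite structures. They are a path-wise variant of Milner's approximations of observation equivalence~\cite{Mil80}.
\begin{itemize}
\item $s\approx_0t$ iff $s$ and $t$ have the same label.
\item $s\approx_{k+1}t$ iff the paths from $s$ and the paths from $t$ give the same set of sequences of $\approx_k$-classes.
\end{itemize}
By K\"onig's lemma, finite paths may be used instead. The relation $\approx_1$ is trace equivalence, and $\approx_{k+1}$ refines $\approx_k$. Two structures are \emph{$k$-nested trace equivalent}, written $K\approx_kK'$, if their initial states are related by $\approx_k$.

\begin{theorem}\label{thm:hctl}
Over finite locally asynchronous structures, the following are equivalent for a class $P$.
\begin{enumerate}
\item $P$ is definable in \HCTL{}.
\item $P$ is definable in \HCTLp{}.
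\item $P$ is elementary and invariant under $\approx_k$ for some $k$.
\end{enumerate}
\end{theorem}

Clearly (1) implies (2). That (2) implies (3) follows from Proposition~\ref{prop:known} and the next lemma.

\begin{lemma}
Over finite structures, a \HCTLp{} sentence of quantifier depth $q$ is invariant under $\approx_{q+1}$.
\end{lemma}

\begin{proof}
Suppose that $K\approx_qK'$ and that $\Pi(x)(j)\approx_q\Pi'(x)(j)$ for all $x$ and $j$. We show by induction on formulas that $(\Pi,y,i)$ and $(\Pi',y,i)$ satisfy the same formulas of depth at most $q$. Only the quantifiers need an argument.

Let $\pi$ be a witness for $\exists x$ in $K$. Its suffix from position $i$ starts at $\Pi(y)(i)$, so it is matched pointwise, up to $\approx_{q-1}$, by a path from $\Pi'(y)(i)$. Prefixing this path with the first $i$ states of $\Pi'(y)$ gives a witness in $K'$. For $\exists^Gx$, match the whole witness from the initial states.

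Finally, if $K\approx_{q+1}K'$, then assignments $\Pi,\Pi'$ as above exist.
\end{proof}

It remains to prove that (3) implies (1). A \HCTL{} formula can branch only from its current path, so it cannot explore two subtrees side by side. We get around this by having each state certify a binary \emph{name} for its own class. For a state $s$ of a finite structure, define $\nu_k(s)\in\{0,1\}^*$ and a regular language $\Lambda_k(s)\subseteq\{0,1,\#\}^*$ by
\begin{align*}
\nu_0(s)&:=\text{the label of $s$, written as a vector of bits},\\
\Lambda_k(s)&:=\{\nu_k(t_0)\#\cdots\nu_k(t_n)\#\mid t_0\cdots t_n\text{ is a finite path with }t_0=s\},\\
\nu_{k+1}(s)&:=\text{the binary code of the minimal DFA of }\Lambda_k(s).
\end{align*}
By induction, $\nu_k(s)=\nu_k(t)$ iff $s\approx_kt$, also for states of different structures.

Let $K$ be finite and locally asynchronous. At a triple $(\Pi,y,i)$, call $s=\Pi(y)(i)$ the \emph{current state}. Let a variable $z$ \emph{represent} the part of the change set of $\Pi(z)$ that lies in $[i,\infty)$. A path bound by $\exists z$ at this triple passes through $s$ at position $i$, so the current state is preserved. Moreover, $z$ can represent any subset of $[i,\infty)$. The translation in Proposition~\ref{prop:tohltl} therefore turns formulas of the oracle logic, read over $([i,\infty),<)$, into \HCTL{} formulas, provided that we supply a formula for the atom $\In$. We call this the \emph{local translation}. Bound variables are always chosen fresh.

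\begin{lemma}\label{lem:name}
For every $k$ there are \HCTL{} formulas $\Name_k(u_0,u_1)$ and $\Mem_k(w_0,w_1,w_\#)$ with the following meaning in every finite locally asynchronous structure, at every triple with current state $s$.
\begin{itemize}
\item $\Name_k$ holds iff $(u_0,u_1)$ represents a placed word that spells $\nu_k(s)$.
\item $\Mem_k$ holds iff $(w_0,w_1,w_\#)$ represents a placed word that spells a word of $\Lambda_k(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Name_0:=\exists z.\bigvee_{a\in\Sigma}(a[z]\wedge\chi_a)$, where $\chi_a$ says that $(u_0,u_1)$ spells the bit vector of $a$. The formula $\chi_a$ is the local translation of a formula that does not use $\In$.

\smallskip\emph{From $\Name_k$ to $\Mem_k$.}
Let $\mathit{WF}$ say that $(w_0,w_1,w_\#)$ represents a placed word whose last letter is $\#$. Again no oracle is needed. Put
\begin{align*}
\mathit{Copy}&:=\Bigl(\neg\ch[w_\#]\wedge\bigwedge_{b\in\{0,1\}}(\ch[u_b]\leftrightarrow\ch[w_b])\Bigr)\U\Bigl(\ch[w_\#]\wedge\G\bigwedge_{b\in\{0,1\}}\neg\ch[u_b]\Bigr),\\
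\mathit{Seg}&:=\exists u_0.\exists u_1.\,\bigl(\mathit{Copy}\wedge\Name_k(u_0,u_1)\bigr),\\
\Mem_k&:=\mathit{WF}\wedge\exists x.\Bigl(\G(\ch[x]\to\ch[w_\#])\wedge\mathit{Seg}\wedge\G\bigl((\ch[w_\#]\wedge\X\F\,\ch[w_\#])\to\X\,\mathit{Seg}\bigr)\Bigr).
\end{align*}
At a position $j$, the formula $\mathit{Copy}$ says that $(u_0,u_1)$ represents the segment of the placed word from $j$ up to the next $\#$. Such paths $u_0,u_1$ exist from every state. So $\mathit{Seg}$ says that this segment spells the name $\nu_k$ of the current state.

Let $j_0<\dots<j_n$ be the positions of the letters $\#$. A step that keeps the label is a self-loop. Hence the first conjunct under $\exists x$ forces $x$ to stay in a single state on each of the intervals $[i,j_0],(j_0,j_1],\dots,(j_{n-1},j_n]$. These states form a finite path $t_0\cdots t_n$ with $t_0=s$. Conversely, every such finite path is obtained in this way from some $x$, thanks to the self-loops. The formula $\mathit{Seg}$ is evaluated on $x$ at the first position of each interval. So the remaining conjuncts say that the word spelled is $\nu_k(t_0)\#\cdots\nu_k(t_n)\#$.

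\smallskip\emph{From $\Mem_k$ to $\Name_{k+1}$.}
Let $f(A)$ be the binary code of $A$. Let $\Name_{k+1}$ be the local translation of $\Out_f$, with $\Mem_k$ for $\In$. The set quantifiers preserve the current state $s$, so the oracle is $\Lambda_k(s)$ throughout. The result follows from Theorem~\ref{thm:core}.
\end{proof}

The last ingredient is that a name determines a small structure. The proof is in Appendix~\ref{app:small}.

\begin{lemma}\label{lem:small}
Fix $k$. Given the minimal DFA of $\Lambda_k(s_0)$, where $s_0$ is the initial state of a finite locally asynchronous structure $K$, one can compute in elementary time a finite locally asynchronous structure $K'$ with $K'\approx_{k+1}K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hctl}, (3) implies (1)]
We may assume that $P$ is invariant under $\approx_{k+1}$. Define $f(A)$ by computing $K'$ as in Lemma~\ref{lem:small} and running the algorithm for $P$ on it. By Theorem~\ref{thm:core}, $K\in P$ iff $\Lambda_k(s_0)\models\Yes_f$. The local translation of $\Yes_f$, with $\Mem_k$ for $\In$, is thus a \HCTL{} sentence that defines $P$.
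\end{proof}

Together with Proposition~\ref{prop:known}, this removes one of the two separations of~\cite{BMP15}.

\begin{corollary}
Over finite locally asynchronous structures, every \KCTLp{} sentence, under every observation map, is equivalent to a \HCTL{} sentence.
\end{corollary}

When labels determine transitions, the distinction between linear and branching time disappears as well.

\begin{corollary}
Consider the finite asynchronous structures $K$ in which no state has two successors with the same label. The logics \HLTL{}, \HCTL{} and \HCTLp{} interpreted on $K$, and the logics \KLTLp{} and \KCTLp{} interpreted on $(K^+,\Obs)$, all define the same classes.
\end{corollary}

\begin{proof}
Let $A$ be the minimal DFA of $\Pref(K)$. For $K$ as in the statement, $K$ is bisimilar to $K_A$, and $K^+$ is bisimilar to $K_A^+$. So a sentence of any of these logics can be evaluated on $K_A$, or on $K_A^+$, instead. By Proposition~\ref{prop:known}, doing so defines an elementary hyperproperty of all finite asynchronous structures. Apply Theorems~\ref{thm:hltl} and~\ref{thm:kltl}.
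\end{proof}

\section{Model-checking infinite-state systems against \HLTL{}}

Model-checking pushdown systems against \HLTL{} is undecidable when the system is part of the input~\cite{PT18}. For asynchronous systems we can locate the boundary exactly. The reason is that, for a non-regular oracle, the formula $\Le$ compares arbitrary finite cardinalities.

Identify words over $\Sigma$ with natural numbers by bijective base-$|\Sigma|$ notation. A set of languages is \emph{analytical} if it is definable in second-order arithmetic by a formula whose only free variable is a set.

\begin{theorem}\label{thm:inf}
Over all asynchronous structures, finite or not, a class $P$ is definable in \HLTL{} iff the following hold.
\begin{enumerate}
\item $P$ is a hyperproperty.
\item The finite members of $P$ form an elementary class.
\item There is an analytical set $\mathcal A$ such that, whenever $\Pref(K)$ is not regular, we have $K\in P$ iff $\Pref(K)\in\mathcal A$.
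\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ be definable. Conditions (1) and (2) hold as before. The traces of $K$ are the infinite words all of whose prefixes are in $\Pref(K)$. So the semantics of a \HLTL{} sentence can be written in second-order arithmetic with the parameter $\Pref(K)$, which gives (3).

Conversely, assume (1)--(3). The sentence $\mathit{Reg}:=\exists I\,\mathit{Full}(I)$, with $I$ finite, holds iff the oracle is regular. If $\Pref(K)$ is regular, then $K$ has the same traces as a finite structure. By (1) and (2), there is a sentence $\Yes_f$ that satisfies~\eqref{eq:yes} for all such $K$.

Now let the oracle $L$ be non-regular. By Lemma~\ref{lem:count}, $\Le(I,J)$ means $|I|\le|J|$. This defines addition, because $m+n=r$ iff $m\le r$ and $|[0,n)|=|[m,r)|$. Multiplication is then definable in the standard way:
\begin{itemize}
\item $m$ divides $n$ iff $n$ belongs to every set that contains $0$ and is closed under adding $m$;
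\item $m^2+m$ is the least common multiple of $m$ and $m+1$;
\item $2mn=(m+n)^2-m^2-n^2$.
\end{itemize}
Finally, $n\in L$ iff $\In(\bu)$ holds for some placed word $\bu$ that spells the word with number $n$. The latter condition on $\bu$ and $n$ is arithmetical. Hence the formula defining $\mathcal A$ translates into a sentence $\theta_{\mathcal A}$ of the oracle logic that is correct for all non-regular oracles.

Apply Proposition~\ref{prop:tohltl} to $(\mathit{Reg}\wedge\Yes_f)\vee(\neg\mathit{Reg}\wedge\theta_{\mathcal A})$.
\end{proof}

\begin{corollary}\label{cor:inf}
Let $K$ be asynchronous. If $\Pref(K)$ is regular, then the set of \HLTL{} sentences true in $K$ is decidable. Otherwise, truth in second-order arithmetic reduces to it, by a many-one reduction that does not depend on $K$.
\end{corollary}

\begin{proof}
In the regular case, use the finite structure $K_A$. In the other case, the translation of arithmetic in the previous proof is effective.
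\end{proof}

Since $\Pref(K^{st})$ is regular only if $\Pref(K)$ is, the second case applies to $K^{st}$ for every pushdown system, counter system or Petri net $K$ whose language $\Pref(K)$ is not regular. The undecidability in Corollary~\ref{cor:inf} is a counterpart for \HLTL{} of the results of~\cite{ZKL17} and~\cite{BKSZ20} on non-regular languages.

\section{Discussion}

The assumption of asynchrony cannot simply be dropped, as the separations of~\cite{BMP15} show. Our results indicate that those separations depend on systems that cannot wait. The sentences that we construct simulate machines, so they settle what can be expressed rather than how to express it conveniently.

Several questions remain. Theorem~\ref{thm:kltl} uses past modalities and one extra bit, and we have not characterized the future-only logic \KLTL{}. Nor do we know whether \KCTLp{} reaches the class of Theorem~\ref{thm:hctl} when labels do not determine transitions. It would be good to find the exact space bound that corresponds to each number of alternations. Finally, one would like to allow fairness constraints. The traces are then no longer determined by their prefixes, and the ruler would have to come from a congruence suited to infinite words.

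\appendix

\section{Proofs from Section~\ref{sec:expr}}

\subsection{Proof of Theorem~\ref{thm:core}}\label{app:core}

Code DFAs over $\Gamma$ by binary words, so that the code of an $n$-state DFA has length at least $n$ and polynomial in $n$. Let $L$ be a regular oracle. Fix a constant $c\ge2$, and put
\[
d_0:=\ell(L)+c,\qquad d_{j+1}:=d_j\cdot2^{d_j}.
\]
The automaton $A_L$ has at most $(|\Gamma|+1)^{\ell(L)}$ states. So any elementary function of its size is bounded by $d_j$, for some $j$ that does not depend on $L$. All quantifiers below range over positions or finite sets.

\medskip\noindent\textbf{Rulers.}
For each $j$ we define a formula $D_j(p,q)$ that holds iff $q=p+d_j$.

The formula $D_0(p,q)$ says that $q=r+c$ for some $r\ge p$ such that $[p,r)$ satisfies $\mathit{Full}$ and none of its proper subsets does. By Lemma~\ref{lem:count}, the condition on $r$ means $r-p=\ell(L)$.

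The formula $D_{j+1}(p,q)$ follows~\cite{Sto74}. It says that $p<q$ and that there are sets $B,C\subseteq[p,q]$, with $p,q\in B$, that satisfy the conditions below. A \emph{row} is an interval $[r,r')$ between consecutive elements of $B$.
\begin{enumerate}
\item[(i)] If $r\in B$, $r<q$ and $D_j(r,r')$, then $r'$ is the least element of $B$ above $r$.
\item[(ii)] The first row is disjoint from $C$, and the last row is the only one contained in $C$.
\item[(iii)] If $p\le r$, $r'<q$ and $D_j(r,r')$, then exactly one of $r,r'$ is in $C$ iff all positions that precede $r$ in its row are in $C$.
\end{enumerate}
By (i), all rows have length $d_j$. Read $C$ as a binary numeral in each row, least significant bit first. By (iii), consecutive rows hold consecutive numbers. By (ii), these numbers run from $0$ to $2^{d_j}-1$ exactly once. So suitable $B$ and $C$ exist iff $q-p=d_{j+1}$.

\medskip\noindent\textbf{Machines.}
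Call a placed word \emph{initial} if its support is an interval $[0,n)$. Let $M$ be a deterministic one-tape machine that always halts, and whose inputs are written on parallel tracks. For each $j$ there is a formula $\mathit{Acc}_{M,j}(\bu,\bv)$ with the following property. If $\bu,\bv$ are initial, and $M$ uses fewer than $d_j$ cells on the words they spell (counting the input), then the formula holds iff $M$ accepts.

The formula guesses an initial placed word over the alphabet of configurations, divided into rows of length $d_j$ as in (i), and checks three conditions.
\begin{itemize}
\item The first row is the initial configuration. Its symbol at position $r$ depends only on whether $r=0$ and on the letters of $\bu$ and $\bv$ at $r$.
\item Whenever $D_j(r,r')$ and $r'$ is in the support, the symbol at $r'$ is the one that $M$ determines from the symbol at $r$ and its neighbours in the same row.
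\item The last row contains an accepting state.
\end{itemize}

\medskip\noindent\textbf{The formula for initial words.}
Choose $i$ such that, for every regular $L$, both the code of $A_L$ and the word $f(A_L)$ have length at most $d_i$. Consider two machines that run in elementary space.
\begin{itemize}
\item $M_1$ accepts $(v,u)$ iff $v$ codes a DFA that accepts $u$.
\item $M_2$ accepts $(v,w)$ iff $v$ codes a DFA whose minimization $A$ satisfies $f(A)=w$.
\end{itemize}
Choose $j$, independently of $L$, such that both use fewer than $d_j$ cells on inputs of length at most $d_{i+1}$. Let $\bv$ range over initial placed words over $\{0,1\}$, and $\bu$ over initial placed words over $\Gamma$. Define
\begin{multline*}
\Out'_f(\bw):=|\bw|\le d_i\ \wedge\ \exists\bv\,\Bigl(|\bv|\le d_i\wedge\mathit{Acc}_{M_2,j}(\bv,\bw)\ \wedge\\
\forall\bu\,\bigl(|\bu|\le d_{i+1}\to(\mathit{Acc}_{M_1,j}(\bv,\bu)\leftrightarrow\In(\bu))\bigr)\Bigr).
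\end{multline*}
The bounds on lengths are expressed with $D_i$ and $D_{i+1}$.

Let $\bw$ be initial. If it spells $f(A_L)$, then the code of $A_L$ is a witness for $\bv$. Conversely, any witness codes a DFA with at most $d_i$ states that agrees with $A_L$ on all words of length at most $d_{i+1}\ge d_i^2$. By the product construction, two inequivalent DFAs with at most $d_i$ states each differ on a word shorter than $d_i^2$. So the witness accepts $L$, and $\bw$ spells $f(A_L)$.

\medskip\noindent\textbf{Arbitrary placed words.}
For a placed word $\bw$, let $N_{\bw}$ consist of its support and of all positions greater than every element of the support. The order isomorphism from $N_{\bw}$ to $\N$ preserves the atoms $\subseteq$, $\prec$ and $\In$, and it maps $\bw$ to an initial placed word. Being a subset of $N_{\bw}$ is definable by a weak formula. We take $\Out_f(\bw)$ to say that $\bw$ is a placed word and that $\Out'_f(\bw)$ holds with all quantifiers relativized to $N_{\bw}$. \qed

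\medskip\noindent\textbf{Counting alternations (Remark~\ref{rem:alt}).}
Suppose that $P$ is decidable in space $O(\Tower(h,n^{O(1)}))$, and let $f$ be as in the proof of Theorem~\ref{thm:hltl}. Taking the constant $c$ large enough absorbs all constants and polynomials, so we can choose $i=2$ and $j=h+5$.

The number of alternations of $D_0$ is bounded independently of $c$. In $D_{j+1}$, the formula $D_j$ occurs only in the premises of (i) and (iii), under an $\exists^*\forall^*$ prefix, and the other conditions have bounded alternation. So each step adds at most one alternation, and $D_j$ has $j+O(1)$ of them.

The sentence $\Yes_f$ uses the rulers inside a context of bounded alternation. The machines affect only the lengths of its quantifier blocks and its local conditions. The translation of Proposition~\ref{prop:tohltl} adds a bounded number of alternations. The total is $h+O(1)$.

\subsection{Proof of Lemma~\ref{lem:small}}\label{app:small}

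Let $A$ be the minimal DFA of $\Lambda:=\Lambda_k(s_0)$, with $n$ states and transition function $\delta$. It suffices to show that a suitable $K'$ exists with at most $n2^n$ states. Indeed, for fixed $k$ the name $\nu_{k+1}$ of a state is computable in elementary time. We can thus try all locally asynchronous structures of that size, until the name of the initial state is the code of $A$.

\medskip\noindent\textbf{Construction.}
In this proof, \emph{name} refers to $\nu_k$. For a finite initial path $\rho=t_0\cdots t_m$ of $K$, define
\begin{itemize}
\item $\dec(\rho):=\nu_k(t_0)\#\cdots\nu_k(t_m)\#$;
\item $[\rho]:=(\nu_k(t_m),q)$, where $q$ is the state of $A$ reached on $\dec(\rho)$;
\item $R(\rho)$, the set of last states of the finite initial paths $\rho'$ with $\dec(\rho')=\dec(\rho)$.
\end{itemize}
All states in $R(\rho)$ have the same name as $t_m$.

The states of $K'$ are the pairs $[\rho]$, and its initial state is $[s_0]$. The label of $[\rho]$ is $V(t_m)$, which is determined by the name of $t_m$. There is an edge from $(\tau,q)$ to $(\tau',\delta(q,\tau'\#))$ for each binary word $\tau'$ such that $\delta(q,\tau'\#)$ is accepting.

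Only finitely many names occur in $\Lambda$. A name of length at least $n$ could be pumped in $A$, giving infinitely many. So at most $2^n$ names occur, and $K'$ has at most $n2^n$ states.

\medskip\noindent\textbf{Equivalence.}
For binary words $\tau_1,\dots,\tau_l$, the word $\dec(\rho)\tau_1\#\cdots\tau_l\#$ is in $\Lambda$ iff some state of $R(\rho)$ has a continuation with names $\tau_1,\dots,\tau_l$. This gives the following fact.
\begin{itemize}
\item[$(*)$] The sequences of first components along the finite paths of $K'$ from $[\rho]$ are exactly the sequences of names along the finite paths of $K$ from states of $R(\rho)$.
\end{itemize}
We show by induction on $j\le k$ that every state $(\tau,q)$ of $K'$ is $\approx_j$-equivalent to the states of $K$ named $\tau$. For $j=0$ this holds by the choice of labels.

Assume the claim for $j$. By $(*)$, the sequences of $\approx_j$-classes from $[\rho]$ are those from the states of $R(\rho)$. If $j<k$, then all these states are $\approx_{j+1}$-equivalent to $t_m$, so each of them gives the same set of sequences as $t_m$. Hence $[\rho]\approx_{j+1}t_m$, which completes the induction.

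For $j=k$ and $\rho=s_0$ we have $R(\rho)=\{s_0\}$. The same argument then gives $[s_0]\approx_{k+1}s_0$.

\medskip\noindent\textbf{Local asynchrony.}
Let $[\rho]=(\tau,q)$. It has a successor with a different label, because $t_m$ has one.

Each state of $R(\rho)$ has exactly one successor with its own label, namely itself. So the only possible successor of $[\rho]$ with the same label is $(\tau,\delta(q,\tau\#))=[\rho t_m]$, and $R(\rho t_m)=R(\rho)$. The set of words $z$ with $\dec(\rho)z\in\Lambda$ is determined by $R(\rho)$. By the minimality of $A$, we get $\delta(q,\tau\#)=q$. Thus $[\rho]$ has a self-loop and no other successor with the same label. \qed

\end{document}
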